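# NON-HERMITIAN RANDOM MATRIX THEORY: the remainder in the method of Hermitization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hermitization recovers the eigenvalue density of a non-Hermitian matrix from an auxiliary Hermitian problem, in the limit where a resolution $\eta$ tends to zero. We determine exactly what the method computes at $\eta>0$. The Hermitized potential obeys a Poisson equation on hyperbolic three-space. Its harmonic part is fixed by the eigenvalues, and the remainder is generated by an explicit non-negative density of non-normality. We prove that this density carries, per logarithmic scale, at most $\pi$ times the trace norm of the self-commutator. The constant is optimal. We deduce a sharp bound on the small singular values of every matrix, and a sharp condition under which the large $N$ limit of almost normal matrices may be taken before $\eta\to0$.

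## 1 Introduction

The spectral theory of Hermitian random matrices rests on one analytic function. The Green's function at distance $\eta$ from the real axis gives the density of eigenvalues smoothed on the scale $\eta$, and nothing else. For a non-Hermitian matrix $\phi$, Feinberg and Zee [1] replaced this function by the resolvent of

$$H=\begin{pmatrix}0&\phi-z\\ \phi^\dagger-z^*&0\end{pmatrix},\tag{1.1}$$

and recovered the density as the spectral parameter of $H$ tends to zero. Related constructions are due to Girko [2] and to Janik, Nowak, Papp and Zahed [3]. The rigorous version is Brown's theory [4, 5].

At a non-zero spectral parameter $i\eta$, this resolvent contains more than a smoothed density. Consider the $N\times N$ nilpotent shift. At fixed $\eta$ and large $N$ it cannot be told apart from the cyclic shift. Yet its eigenvalues all vanish, while those of the cyclic shift lie on the unit circle. The difference is carried by a single singular value of $\phi-z$, of size about $|z|^N$. Large $N$ calculations are done at fixed $\eta$, so one needs to know what the extra term is and how large it can be.

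Several things are known about it. It has a sign, by Weyl's inequality [6, 4], and it vanishes for normal matrices [7, Section 4.6]. Rogers [8] showed that the regularized density is the mean density of a random perturbation of $\phi$. To remove the regularization, one usually bounds the least singular value and also counts the small ones [7]. That count is derived from the randomness of the ensemble, as in Han's work on polynomials [9], or is assumed, as in [10]. Collins, Kitagawa, Miyagawa, Yuan and Zhong [11] recently settled all polynomials in GUE matrices. They also showed that convergence of the eigenvalue distribution is equivalent to convergence of its second moment.

We add three results, each valid matrix by matrix.

1. We give an exact formula for the extra term at every $\eta$. It also supplies a function theory for the quaternionic Green's function, which was asked for in [1].
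2. We bound its source by the self-commutator $C=\phi^\dagger\phi-\phi\phi^\dagger$, with the best constant. In particular, the singular values $s_k$ of any $N\times N$ matrix satisfy
$$\sum_{k=1}^N\operatorname{area}\{z: s_k(\phi-z)\le\epsilon\}\le\pi\Big(\sqrt{\tfrac12\operatorname{tr}|C|}+2\sqrt N\,\epsilon\Big)^2 .\tag{1.2}$$
3. We show that Hermitization gives the correct large $N$ density whenever $N^{-1}\operatorname{tr}|C|\cdot\log(1/\sigma)\to0$. Here $\sigma\to0$ is a lower bound on the least singular value at most points $z$. No count of small singular values is assumed, and the condition is sharp.

The closest relatives of (1.2) that we know belong to the infinite-dimensional theory that grew out of the Putnam and Berger–Shaw inequalities [12]. There the principal function, a generalized Fredholm index of $\phi-z$, has $L^1$ norm at most $\pi\operatorname{tr}|C|$ [13]. The index of a matrix is zero, so that theorem is empty at finite $N$. Our bound is unsigned and holds at every $N$ and every resolution.

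The first result is informative for all ensembles. The other two are useful when $N^{-1}\operatorname{tr}|C|$ is small, and they do not, for instance, reprove the circular law. Ensembles approaching this regime have recently been studied in [14].

Section 2 fixes notation. Section 3 derives the exact formula and Section 4 the sharp bound. Section 5 treats the large $N$ limit. Section 6 contains examples, including those that prove sharpness. A $2\times2$ matrix is worked out in the Appendix.

## 2 Basic Formalism

Throughout, $\phi$ is a bounded element of a von Neumann algebra with a faithful normal trace $\tau$, normalized by $\tau1=1$. This covers a single matrix, with $\tau=N^{-1}\operatorname{tr}$, as well as large $N$ limits. For a random matrix one applies the results to each sample and averages.

We write $\partial=\partial/\partial z$ and $\partial^*=\partial/\partial z^*$, and $d^2z$ is the area element. We use $\eta>0$ and $t=\eta^2$ interchangeably. Put

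$$X=\phi-z,\qquad P=(X^\dagger X+t)^{-1},\qquad Q=(XX^\dagger+t)^{-1}.\tag{2.1}$$

Then $Q$ and $P$ are the two diagonal blocks of $(H^2+\eta^2)^{-1}$. Since $X^\dagger X$ and $XX^\dagger$ have the same moments, $\tau P=\tau Q$ and $\tau P^2=\tau Q^2$. From $XP=QX$ we get

$$X^\dagger QX=1-tP,\qquad XPX^\dagger=1-tQ .\tag{2.2}$$

The difference $X^\dagger X-XX^\dagger=C$ does not depend on $z$, and $P-Q=-PCQ$. Write $C=C_+-C_-$ for its positive and negative parts. Because $\tau C=0$, we may define

$$\delta=\tau C_-=\tau C_+=\tfrac12\tau|C| .\tag{2.3}$$

The Hermitized potential and its limit are

$$S(z,t)=\tau\log(X^\dagger X+t),\qquad U(z)=\lim_{t\downarrow0}S(z,t).$$

We use two theorems of Brown [4]; see also [5]. First, there is a probability measure $\rho$ on the spectrum of $\phi$ with

$$U(z)=\int\log|z-\lambda|^2\,d\rho(\lambda),\qquad \partial\partial^*U=\pi\rho,\qquad \int\lambda^k\,d\rho=\tau\phi^k .$$

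For a matrix, $\rho$ is the eigenvalue distribution. Second, Weyl's inequality $\int f(|\lambda-z|)\,d\rho\le\tau f(|X|)$ holds when $f$ is increasing, $f(0)=0$ and $f(e^x)$ is convex. The choice $f(s)=\log(1+s^2/t)$ gives

$$V:=S-S_0\ge0,\qquad S_0(z,t):=\int\log(|z-\lambda|^2+t)\,d\rho(\lambda).\tag{2.4}$$

We call $V$ the remainder.

We shall need derivatives of a slightly more general potential. Let $K\ge0$ be independent of $z$ and $t$. Put $R=(X^\dagger X+K+t)^{-1}$ and $S_K=\tau\log R^{-1}$. Since $\partial R^{-1}=-X^\dagger$ and $\partial^*R^{-1}=-X$,

$$\partial S_K=-\tau(RX^\dagger),\qquad \partial\partial^*S_K=\tau R-\tau(RXRX^\dagger),\qquad \partial_tS_K=\tau R,\qquad \partial_t^2S_K=-\tau R^2 .\tag{2.5}$$

At large $|z|$ we have $\partial S_K=1/z+O(|z|^{-2})$. Gauss' law, applied to expanding discs, gives

$$\int\partial\partial^*S_K\,d^2z=\pi .\tag{2.6}$$

For $K=0$, equations (2.2) and (2.5) yield the familiar regularized density

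$$\rho_\eta(z):=\frac1\pi\partial\partial^*S=\frac t\pi\,\tau(PQ).\tag{2.7}$$

This is the output of the Hermitization method at resolution $\eta$.

## 3 Hermitization at Finite Resolution: a Poisson Equation in Hyperbolic Space

Combining (2.5), (2.7) and $\tau P^2=\tau Q^2$, we find

$$(\partial\partial^*+t\,\partial_t^2)S=t\,\tau(PQ)-t\,\tau P^2=-\frac t2\,\tau(P-Q)^2 .\tag{3.1}$$

The operator on the left has a geometric meaning. Regard $q=z+j\eta$, with $z=x+iy$, as a quaternion in the upper half-space. Give this space the hyperbolic metric $|dq|^2/\eta^2$. Its Laplacian is

$$\Delta_H=\eta^2(\partial_x^2+\partial_y^2+\partial_\eta^2)-\eta\,\partial_\eta=4t\,(\partial\partial^*+t\,\partial_t^2).$$

Hence

$$\Delta_HS=-2D,\qquad D(z,\eta):=\eta^4\,\tau(P-Q)^2\ge0 .\tag{3.2}$$

We call $D$ the density of non-normality. It measures the mismatch between the left and right singular vectors of $\phi-z$ at the scale $\eta$. Since $P-Q=-PCQ$, it vanishes identically if $\phi$ is normal and is strictly positive everywhere otherwise.

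Applying (3.2) to the $1\times1$ matrix $\lambda$ shows that $S_0$ is harmonic. Therefore $\Delta_HV=-2D$. To solve this equation we first integrate it over horizontal planes. Define

$$m(\eta)=\int V\,d^2z,\qquad \mathcal D(\eta)=\int D\,d^2z,\qquad \nu^2=\tau(\phi^\dagger\phi)-\int|\lambda|^2\,d\rho .$$

For a matrix, $\nu$ is Henrici's departure from normality [15], normalized by $\sqrt N$. The function $\mathcal D$ is finite and continuous, because $D=O(|z|^{-8})$ locally uniformly in $t$.

We need the behavior of $V$ when $\ell^2=|z|^2+t$ is large. Write

$$X^\dagger X+t=\ell^2(1-Y),\qquad Y=\frac{z^*\phi+z\phi^\dagger-\phi^\dagger\phi}{\ell^2}=O(1/\ell).$$

Then $S=\log\ell^2-\tau Y-\frac12\tau Y^2+O(\ell^{-3})$. The same expansion holds for $S_0$, with the moments of $\rho$ in place of those of $\phi$. The terms containing $\tau\phi$, $\tau\phi^2$ and their conjugates cancel in the difference, leaving

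$$V=\frac{\nu^2}{\ell^2}-\frac{\nu^2|z|^2}{\ell^4}+O(\ell^{-3})=\frac{\nu^2t}{\ell^4}+O(\ell^{-3}).\tag{3.3}$$

It follows that $m$ is finite and continuous, and that $m(\infty)=\pi\nu^2$.

As $t\to0$, $V$ tends to zero for almost every $z$. For $t\le1$ it is dominated on a large disc by the integrable function $S(z,1)-U(z)$, and outside that disc by a multiple of $|z|^{-3}$. Thus $m(0+)=0$.

Now multiply $(\partial\partial^*+t\partial_t^2)V=-D/2t$ by a smooth cutoff $\chi(z/r)$ and integrate over $z$. By (3.3), the term containing $\partial\partial^*\chi$ is $O(r^{-3})$. Letting $r\to\infty$ gives

$$\partial_t^2m=-\frac{\mathcal D}{2t^2},$$

first as distributions in $t$, and then classically because $\mathcal D$ is continuous. So $m$ is concave and bounded, and its slope vanishes at infinity. Integrating twice, we obtain

$$m(\eta)=\int_0^\infty\min\Big(1,\frac{\eta^2}{\eta'^2}\Big)\,\mathcal D(\eta')\,\frac{d\eta'}{\eta'} .\tag{3.4}$$

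We return to three dimensions. The Green's function of $-\Delta_H$ is

$$g(q,q')=\frac{\coth d-1}{4\pi},\qquad \cosh d=\frac{|z-z'|^2+\eta^2+\eta'^2}{2\eta\eta'},$$

and the volume element is $d^2z'\,d\eta'/\eta'^3$. The Riesz decomposition theorem says that a non-negative superharmonic function is the Green potential of its source plus a non-negative harmonic function. Hence

$$V=2\int g\,D\;\frac{d^2z'\,d\eta'}{\eta'^3}+h,\qquad h\ge0\ \text{harmonic}.$$

At fixed $\eta,\eta'$ we have $d^2z=2\pi\eta\eta'\sinh d\;dd$, and $d$ ranges upward from $|\log(\eta/\eta')|$. This gives $\int g\,d^2z=\frac12\min(\eta^2,\eta'^2)$. By (3.4), the Green potential alone integrates over $z$ to $m(\eta)$. Therefore $\int h\,d^2z=0$, and $h=0$. We have proved the following.

**Result 1.** *For every $\phi$, every $z$ and every $\eta>0$,*

$$S=\int\log(|z-\lambda|^2+\eta^2)\,d\rho(\lambda)+\frac1{2\pi}\int(\coth d-1)\,D(z',\eta')\,\frac{d^2z'\,d\eta'}{\eta'^3}.\tag{3.5}$$

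*The second term is $V$, and its integral over $z$ is (3.4). In particular,*

$$\nu^2=\frac1\pi\int_0^\infty\mathcal D(\eta)\,\frac{d\eta}{\eta}.\tag{3.6}$$

Applying $\partial\partial^*/\pi$ to (3.5) gives

$$\rho_\eta=k_\eta*\rho+\frac1\pi\partial\partial^*V,\qquad k_\eta(z)=\frac{\eta^2}{\pi(|z|^2+\eta^2)^2}.\tag{3.7}$$

The kernel $k_\eta$ is the Poisson kernel of hyperbolic space, and takes the place of the Lorentzian of the Hermitian theory. For smooth compactly supported $f$,

$$\Big|\int f\,(\rho_\eta-k_\eta*\rho)\,d^2z\Big|\le\frac{m(\eta)}\pi\,\sup|\partial\partial^*f| .$$

Since $V\ge0$, the constant is approached by radial $f$ with $\partial\partial^*f=1$ on a large disc and $|\partial\partial^*f|\le1$ elsewhere. Thus $m(\eta)/\pi$ is exactly the error of the method in this norm.

The entries of the quaternionic Green's function [3, 8] are $\partial S$ and $\frac12\partial_\eta S$, up to conjugation and constant phases. We may therefore identify it with the vector field $\mathbf G=\frac12\nabla S$. Equation (3.2) becomes

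$$\operatorname{curl}\mathbf G=0,\qquad \eta\operatorname{div}\mathbf G-G_\eta=-D/\eta .$$

For $D=0$ this is the Cauchy–Riemann system of Leutwiler's modified quaternionic analysis [16]. The Green's function is thus analytic in Leutwiler's sense precisely when $\phi$ is normal, and (3.5) is its spectral representation in general.

## 4 A Sharp Bound on the Density of Non-Normality

By (3.4) and (3.6), the remainder is governed by $\mathcal D(\eta)$, the non-normality per logarithmic scale. We now bound it uniformly in $\eta$.

Take $K=C_-$ in (2.5). The resulting resolvent has two expressions:

$$R^{-1}=X^\dagger X+C_-+t=XX^\dagger+C_++t .\tag{4.1}$$

It therefore lies below both $P$ and $Q$:

$$W:=P-R\ge0,\qquad W':=Q-R\ge0,\qquad \tau W=\tau W' .$$

This choice is borrowed from gauge theory. The quadruple $(\phi,0,C_+^{1/2},C_-^{1/2})$ solves the ADHM equations, and $R$ is the associated Green's function. The identity below was suggested by Yang's form of the self-duality equations [17]. We verify it directly.

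Let

$$u=S_K-S,\qquad \mathcal L=\partial\partial^*+\partial_t\,t\,\partial_t .$$

The operator $4\mathcal L$ is the flat Laplacian in the four real components of the quaternion $z+jw$, acting on functions of $z$ and $t=|w|^2$. We claim that

$$\mathcal Lu=-\Gamma,\qquad \Gamma:=t\,\tau(WW')+\tau(X^\dagger W'X\,W).\tag{4.2}$$

From (2.5) and (2.7),

$$\mathcal LS=t\,\tau(PQ)+\tau P-t\,\tau P^2,\qquad \mathcal LS_K=2\,\tau R-t\,\tau R^2-\tau(RXRX^\dagger).$$

Expanding the two terms of $\Gamma$ and using (2.2), we get

$$t\,\tau(WW')=t\,\tau(PQ)-t\,\tau(PR)-t\,\tau(RQ)+t\,\tau R^2,$$

$$\tau(X^\dagger W'XW)=\big[\tau P-t\,\tau P^2\big]-\big[\tau R-t\,\tau(PR)\big]-\big[\tau R-t\,\tau(RQ)\big]+\tau(RXRX^\dagger).$$

Their sum is $\mathcal LS-\mathcal LS_K$, which proves (4.2). Each term of $\Gamma$ is the trace of a product of two positive operators, so $\Gamma\ge0$.

Since $\partial_tu=-\tau W$, equation (4.2) reads

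$$\partial_t(t\,\tau W)=\Gamma+\partial\partial^*u .$$

We integrate this over a large disc and over $t_1<t<t_2$. We have $W=PC_-R=O(|z|^{-4})$, and hence $\partial u=\tau(WX^\dagger)=O(|z|^{-3})$. The flux through the boundary therefore tends to zero. We conclude that

$$I(t):=t\int\tau W\,d^2z\quad\text{is non-decreasing in } t.\tag{4.3}$$

To find its limit, put $z=\sqrt t\,\zeta$, so that $I(t)=\int\tau(tP\,C_-\,tR)\,d^2\zeta$. As $t\to\infty$, both $tP$ and $tR$ tend in norm to $(1+|\zeta|^2)^{-1}$. For $t\ge\|\phi\|^2$ their norms are at most $(1+(|\zeta|-1)_+^2)^{-1}$. Dominated convergence gives $I(\infty)=\pi\delta$. Hence, for all $t>0$,

$$t\int\tau W\,d^2z\le\pi\delta .\tag{4.4}$$

Now $P-Q=W-W'$, so $\tau|P-Q|\le2\,\tau W$. Moreover, $tP$ and $tQ$ lie between $0$ and $1$, so $\|t(P-Q)\|\le1$ and $D\le\tau|t(P-Q)|$. Together with (4.4), this bounds $\mathcal D$ by $2\pi\delta$.

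We can also count small singular values. Let $n(\epsilon;z)=\tau\,\mathbf 1(|X|\le\epsilon)$ be the fraction of the levels of $H$ in $[-\epsilon,\epsilon]$. We have $t^2\tau P^2=t^2\tau(PQ)+D/2$. By (2.6) and (2.7),

$$t^2\int\tau P^2\,d^2z=\pi t+\tfrac12\mathcal D\le\pi(t+\delta).\tag{4.5}$$

On the other hand, $n(\epsilon;z)\le(\epsilon^2+t)^2\,\tau P^2$. Choose $t=\epsilon(\epsilon+\sqrt\delta)$. Then

$$1+\frac{\epsilon^2}t=\frac{2\epsilon+\sqrt\delta}{\epsilon+\sqrt\delta},\qquad t+\delta\le(\epsilon+\sqrt\delta)^2 .$$

Collecting these estimates, we arrive at our second result.

**Result 2.** *For every $\phi$ and all $\eta,\epsilon>0$,*

$$\mathcal D(\eta)\le\int\tau\big|\eta^2(P-Q)\big|\,d^2z\le\pi\,\tau|C|=2\pi\delta,\tag{4.6}$$

$$\int n(\epsilon;z)\,d^2z\le\pi\big(\sqrt\delta+2\epsilon\big)^2 .\tag{4.7}$$

For a matrix, (4.7) is (1.2). It is an estimate of Wegner type, with integration over $z$ taking the place of a disorder average. No norm of $\phi$ enters.

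The second inequality in (4.6) becomes an equality as $\eta\to\infty$, for every $\phi$. To see this, insert $P-Q=-PCQ$ and rescale $z$ as above. In Section 6.2 we show that the bound $\mathcal D\le2\pi\delta$ and the coefficient of $\delta$ in (4.7) are also optimal. We make no such claim for the coefficient of $\epsilon$.

## 5 When the Large $N$ Limit May Be Taken First

We first turn (4.4) into a bound on the full difference $S-U$. For this we need to know that $R$ is no more singular than the resolvent of a normal operator.

By the Cauchy–Schwarz inequality and both expressions in (4.1),

$$\tau(RXRX^\dagger)\le\tfrac12\tau(R^2XX^\dagger)+\tfrac12\tau(R^2X^\dagger X)\le\tau R-t\,\tau R^2 .$$

So $t\,\tau R^2\le\partial\partial^*S_K$, and (2.6) gives $\int\tau R^2\,d^2z\le\pi/t$. Write $M=X^\dagger X+C_-$. Taking $t=s$, we get

$$\int\tau\,\mathbf 1(M\le s)\,d^2z\le(2s)^2\,\frac\pi s=4\pi s .$$

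On the disc $|z|\le r$ this integral is also at most $\pi r^2$. We insert both bounds in

$$\tau R=\int_0^\infty\tau\,\mathbf 1(M\le s)\,\frac{ds}{(s+t)^2}$$

and add (4.4). The outcome is

$$\int_{|z|\le r}\tau P\,d^2z\le\frac{\pi\delta}t+4\pi L(t),\qquad L(t):=\log\Big(1+\frac{r^2}{4t}\Big).\tag{5.1}$$

Fix $0<\sigma\le\eta$. Let $B$ be the part of the disc on which the least singular value of $\phi-z$ is smaller than $\sigma$, and let $\alpha$ be its area.

Outside $B$, all singular values satisfy $s\ge\sigma$, so $\log(1+\sigma^2/s^2)\le2\sigma^2/(s^2+\sigma^2)$. Hence

$$S(z,t)-U(z)\le2\sigma^2\,\tau P\big|_{t=\sigma^2}+\int_{\sigma^2}^{t}\tau P\,dt' .$$

We integrate over $z$ using (5.1). Since $L$ decreases, $\sigma^2L(\sigma^2)\le\int_0^{\sigma^2}L$. Also $\int_0^tL\le t(1+L(t))$. The contribution of this region is therefore at most

$$2\pi\delta\big(1+\log(\eta/\sigma)\big)+8\pi t\big(1+L(t)\big).$$

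On $B$ we use $S\le\log\Lambda$, where $\Lambda=(r+\|\phi\|)^2+t$. Among sets of area $\alpha$, the integral of $-\log|z-\lambda|^2$ is largest for the disc centered at $\lambda$. Thus $-\int_BU\,d^2z\le\alpha(1+\log(\pi/\alpha))$. Adding the two regions gives the following.

**Result 3.** *For every $\phi$, every $r>0$ and $0<\sigma\le\eta$,*

$$\int_{|z|\le r}(S-U)\,d^2z\le2\pi\delta\Big(1+\log\frac\eta\sigma\Big)+8\pi\eta^2\big(1+L(\eta^2)\big)+\alpha\Big(1+\log\frac{\pi\Lambda}\alpha\Big),\tag{5.2}$$

*where the last term is zero if $\alpha=0$.*

Since $S\ge U$, multiplying (5.2) by $\sup|\partial\partial^*f|/\pi$ bounds $|\int f\,d\rho-\int f\rho_\eta\,d^2z|$ for any smooth $f$ supported in the disc.

Now let $\phi_N$ be matrices with $\|\phi_N\|\le r$ which converge to $\phi$ in $*$-moments. This means that the normalized trace of every word in $\phi_N,\phi_N^\dagger$ converges to the corresponding trace for $\phi$. Then $S_N\to S$ and $D_N\to D$ at each fixed $(z,\eta)$. The measure $\rho$ of $\phi$ is what Hermitization predicts when $N\to\infty$ is taken first.

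Pass to a subsequence along which the eigenvalue distributions converge to some $\rho_\infty$, with potential $U_\infty$. The limit of (2.4) shows that $U\ge U_\infty$. For $|z|>r$ the two potentials agree, because $\rho$ and $\rho_\infty$ have the same moments $\tau\phi^k$. Testing $\partial\partial^*(U-U_\infty)=\pi(\rho-\rho_\infty)$ against $|z|^2$ gives

$$E:=\frac1\pi\int(U-U_\infty)\,d^2z=\int|\lambda|^2\,d\rho-\int|\lambda|^2\,d\rho_\infty .\tag{5.3}$$

So $E\ge0$, and $E=0$ exactly when $\rho_\infty=\rho$. This much is the second-moment criterion of [11]. Our results evaluate $E$ and bound it.

By (5.3), $\nu_N^2\to\nu^2+E$. We also have

$$D_N\le t^2\|C_N\|^2\big((|z|-r)_+^2+t\big)^{-4}.$$

Dominated convergence therefore applies to the part $\eta'>\eta$ of the sum rule (3.6), for each fixed $\eta>0$. The rest of the sum rule must satisfy

$$\lim_N\int_0^\eta\mathcal D_N\,\frac{d\eta'}{\eta'}=\pi E+\int_0^\eta\mathcal D\,\frac{d\eta'}{\eta'} .$$

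The last term tends to zero with $\eta$, since (3.6) converges.

Next, suppose that $\sigma_N\to0$, that the corresponding areas $\alpha_N$ tend to zero, and that

$$\kappa:=\limsup_N\,2\delta_N\log(1/\sigma_N)<\infty .$$

Then $\delta_N\to0$. The integral of $\log|z-\lambda|^2$ over the disc is continuous in $\lambda$, so the integral of $U_N$ over the disc converges to that of $U_\infty$. The limit of (5.2) at fixed $\eta$ is

$$\int_{|z|\le r}(S-U_\infty)\,d^2z\le\pi\kappa+8\pi\eta^2\big(1+L(\eta^2)\big).$$

Since $S\ge U$, letting $\eta\to0$ gives $E\le\kappa$. We summarize.

**Result 4.** *Let $\|\phi_N\|\le r$ and $\phi_N\to\phi$ in $*$-moments. Along any subsequence on which the eigenvalue distributions converge, the defect (5.3) is*

$$E=\frac1\pi\lim_{\eta\to0}\,\lim_{N\to\infty}\int_0^\eta\mathcal D_N(\eta')\,\frac{d\eta'}{\eta'} .\tag{5.4}$$

*Suppose further that $\sigma_N\to0$, and that the set of $|z|\le r$ with $s_{\min}(\phi_N-z)<\sigma_N$ has area tending to zero. Then*

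$$E\le\limsup_{N\to\infty}\ \frac{\operatorname{tr}|C_N|}N\,\log\frac1{\sigma_N}.\tag{5.5}$$

*If the right side vanishes, the eigenvalue distribution of $\phi_N$ converges weakly to $\rho$.*

Equation (5.4) says that Hermitization fails exactly when some non-normality escapes to the boundary $\eta=0$. Equation (5.5) limits how much can escape.

For random matrices, suppose the norm bound holds with probability tending to one and the other hypotheses hold in probability. Passing to almost surely convergent subsequences then gives convergence to $\rho$ in probability. By Fubini's theorem, the area condition holds if $\operatorname{Prob}(s_{\min}(\phi_N-z)<\sigma_N)\to0$ for almost every $z$. With a polynomial bound on the least singular value, it is therefore enough that $\operatorname{tr}|C_N|=o(N/\log N)$.

## 6 Examples

### 6.1 The Ginibre ensemble

In the large $N$ limit, put $p=\tau P$. The cubic gap equation of [1], evaluated at spectral parameter $i\eta$, becomes

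$$|z|^2=1+\frac1p-t(1+p)^2 .$$

As $|z|$ grows, $p$ decreases to $0$ from the value $p_0$ given by $t\,p_0(1+p_0)=1$. We use $\tau P^2=-\partial_tp$ and change variables from $|z|^2$ to $p$:

$$\int\tau P^2\,d^2z=\pi\int_0^{p_0}(1+p)^2\,dp=\frac\pi t+\frac{\pi p_0^3}3 .$$

The equality in (4.5) then gives

$$\mathcal D=\frac{2\pi}3\,\frac{p_0}{(1+p_0)^2}.$$

For small $\eta$ this behaves as $2\pi\eta/3$, and (3.4) gives $m(\eta)\sim4\pi\eta/3$. The sum rule (3.6) reads

$$\nu^2=\frac13\int_0^\infty\frac{1+2p_0}{(1+p_0)^3}\,dp_0=\frac12 .$$

This agrees with the circular law, for which $\tau(\phi^\dagger\phi)=1$ and $\int|\lambda|^2d\rho=\frac12$.

### 6.2 Shifts, and the sharpness of the bounds

Let $\phi$ be the $N\times N$ nilpotent shift, with ones above the diagonal. Then $\delta=1/N$. Applying $\phi-z$ to the vector $(1,z,\dots,z^{N-1})$ shows that $s_{\min}\le|z|^N$.

For $\epsilon=1/N$, the left side of (4.7) is at least $\pi N^{-2/N}/N$. The right side is $\pi(1+2/\sqrt N)^2/N$. Their ratio tends to one, so the coefficient of $\delta$ is optimal.

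For $\eta=1/N$, the disc $|z|^N\le N^{-2}$ contributes $\pi(1-o(1))/N$ to the left side of (4.5), whereas $\pi t=\pi/N^2$. Hence $\mathcal D=2\pi\delta(1-o(1))$, and (4.6) is optimal as well.

To test Result 4, fix $c>0$. Let $A$ be the $n\times n$ cyclic shift with one weight changed from $1$ to $\theta=e^{-cn}$. Let $\phi_N$ be a direct sum of copies of $A$, where $n\to\infty$ at any rate. Then $\delta_N=(1-\theta^2)/n$.

Each block differs from the cyclic shift by a bounded matrix of rank one, so $\rho$ is uniform on the unit circle. But $A^n=\theta$, so $\rho_\infty$ is uniform on the circle of radius $e^{-c}$. Thus $E=1-e^{-2c}$.

The resolvent is

$$(A-z)^{-1}=\frac1{\theta-z^n}\sum_{k=0}^{n-1}z^{n-1-k}A^k .$$

This gives $s_{\min}\ge|\theta-z^n|/n$ for $|z|\le1$, while $s_{\min}\ge|z|-1$ for $|z|>1$. We may therefore take $\sigma_N=\theta/2n$. The exceptional set lies in two annuli whose areas tend to zero.

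The right side of (5.5) is then $2c$. Hermitization fails for every $c>0$, so the condition in Result 4 cannot be relaxed to any positive limit. Moreover $(1-e^{-2c})/2c\to1$ as $c\to0$, so the constant in (5.5) is best possible.

### 6.3 Non-Hermitian hopping

Consider the Hatano–Nelson Hamiltonian [18] on a periodic lattice of $N$ sites, in any dimension:

$$\phi=H_0+v+\sinh h\,(T-T^\dagger).$$

Here $H_0$ is Hermitian and translation invariant, $v$ is a real site potential, and $T$ is the translation by a lattice vector $e$. The self-commutator is $C=2\sinh h\,[v,T-T^\dagger]$. Hence

$$\delta\le2|\sinh h|\,w,\qquad w=\frac1N\sum_x|v_{x+e}-v_x| .$$

For every realization of the disorder, (4.7) gives

$$\int n(\epsilon;z)\,d^2z\le\pi\Big(\sqrt{2w|\sinh h|}+2\epsilon\Big)^2 .$$

Suppose, for example, that there are $k$ impurities of strength at most $v_0$, placed anywhere. The $\epsilon$-pseudospectrum, counted with multiplicity as in (1.2), then has area at most

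$$4\pi\big(\sqrt{kv_0|\sinh h|}+\sqrt N\epsilon\big)^2 .$$

When $\sqrt N\epsilon\to0$, each impurity can add an area of at most $4\pi v_0|\sinh h|$ to this bound, whatever the size and dimension of the lattice.

## Appendix: A Nilpotent $2\times2$ Matrix

Take $\phi=\begin{pmatrix}0&b\\0&0\end{pmatrix}$ with $b>0$, so that $\nu^2=\delta=b^2/2$. Since $\det(X^\dagger X+t)=(|z|^2+t)^2+tb^2$,

$$V=\frac12\log\Big(1+\frac{tb^2}{(|z|^2+t)^2}\Big).$$

With $\xi=b/\eta$, integration over $z$ gives

$$m=\frac{\pi t}2\big[2\xi\arctan\xi-\log(1+\xi^2)\big],\qquad \mathcal D=-2t^2\partial_t^2m=\frac{\pi b^2}2\Big[\frac{\arctan\xi}\xi-\frac1{1+\xi^2}\Big].$$

The last bracket equals $-\xi\,\frac{d}{d\xi}(\xi^{-1}\arctan\xi)$. Therefore $\int\mathcal D\,d\eta/\eta=\pi b^2/2$, as (3.6) requires. The bracket lies between $0$ and $1$, in agreement with (4.6).
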